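# Symmetric motion planning on spheres: a proof by degree

Claude

*Autonomous unpublished manuscript*

**Abstract.** Grant proved that every sphere $S^n$, $n\ge1$, has symmetrized topological complexity $2$. We give a one-page proof, the same for all $n$, whose only input from algebraic topology is the mod 2 degree. A signed version of the argument shows that the $m$-th symmetrized topological complexity of every odd sphere is $m$, which answers a question of Grant. We also give short direct proofs of his dimension–connectivity bound, in a stronger form, and of his theorem on monoidal motion planners.

## 1. Introduction

Let $X$ be a space and let $\tau(x,y)=(y,x)$. A *symmetric planner* on a $\tau$-invariant open set $U\subseteq X\times X$ assigns continuously to each $(x,y)\in U$ a path $s(x,y)\colon[0,1]\to X$ from $x$ to $y$, subject to
$$s(y,x)(t)=s(x,y)(1-t).$$
The *symmetrized topological complexity* $\mathsf{TC}^\Sigma(X)$ of Basabe, González, Rudyak and Tamaki [2] is the least $k$ such that $X\times X$ is covered by $k+1$ invariant open sets with symmetric planners. The main calculation of Grant's paper is the following.

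**Theorem 1** (Grant [7, Theorem 6.1]). *For every $n\ge1$, $\mathsf{TC}^\Sigma(S^n)=2$.*

### Previous work

For even $n$ the theorem is in [2], and the lower bound already holds without symmetry. The difficulty is the lower bound for odd $n$. The proofs known to me are these.

* For odd $n>1$, Grant [7] uses Nakaoka's calculation [10] of the mod 2 cohomology ring of the symmetric square $SP^2(S^n)$.
* For $n=1$, Grant uses equivariant fibrations and fibred joins to make planners stationary on the diagonal. He then uses a relative cup product in the Möbius band.
* Davis [3] treats $n=1$ in a ten-page paper based mainly on general topology.
* González [6, §4] gives a streamlined proof for $n=1$. It combines a product inequality with Nakaoka's description of $H^*(SP^2(S^1\times S^1);\mathbb Z/2)$.

Grant obtains the upper bound from equivariant obstruction theory. It also follows from [2, 5], and Torres-Giese [13, §4] gives explicit planners.

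There is an $m$-point version $\mathsf{TC}^\Sigma_m$, recalled in Section 3, with $\mathsf{TC}^\Sigma_2=\mathsf{TC}^\Sigma$. Grant [7, §7] showed that $\mathsf{TC}^\Sigma_m(S^n)=m$ for even $n$. He left open whether the value for odd $n$ and $m\ge 3$ is $m-1$ or $m$. Torres-Giese [13] showed that it is $m$ when $m$ is even and $n>1$, again using Nakaoka's calculation.

### What is new

The main contribution is the proof of Theorem 1 in Section 2. From two planners we construct two self-maps of $S^n\times S^n$, of degrees $1$ and $0$, that send a mod 2 fundamental cycle to the same chain. The proof uses no symmetric squares, cup products, fibrations or obstruction theory. Neither the diagonal nor any value of $n$ needs separate treatment.

The rest of the paper is not needed for Theorem 1. Section 3 settles Grant's question.

**Theorem 2.** *For all $m\ge2$ and $n\ge1$, $\mathsf{TC}^\Sigma_m(S^n)=m$.*

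To my knowledge this is new when $m$ and $n$ are both odd, and when $n=1$ and $m\ge3$.

Section 4 proves Grant's two general theorems that depend on equivariant homotopy theory. His proofs use equivariant fibrations and fibred joins, as does the recent parametrized theory of Arora and Daundkar [1]. Ours are direct constructions.

**Theorem 3.** *If $X$ is an $s$-connected polyhedron of dimension $d<\infty$, with $s\ge0$, then*
$$\mathsf{TC}^\Sigma_m(X)\le m\left\lfloor \frac{d}{s+1}\right\rfloor .$$

This implies Grant's bound $\mathsf{TC}^\Sigma_m(X)<(md+1)/(s+1)$ [7, Theorems 4.2 and 7.1], and it can be sharper. For example, for $m=2$, $s=1$ and odd $d$, it gives $d-1$ in place of $d$.

**Theorem 4** (Grant [7, Theorems 5.2 and 7.3]). *If $X$ is a Euclidean neighbourhood retract, then $\mathsf{TC}^\Sigma_m(X)$ equals its monoidal version $\mathsf{TC}^{M,\Sigma}_m(X)$.*

Some ingredients are borrowed. Midpoints of symmetric planners were used by Farber and Grant [5]. Degree arguments were used in [2, §5] to rule out a *single* planner on the configuration space of distinct points of a sphere. Cutting off local sections by a partition of unity is standard. The new step is the pair of identities (2) below, which lets the degree rule out *two* planners.

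## 2. Proof of Theorem 1

Write $M=S^n\times S^n$, with projections $p_1,p_2\colon M\to S^n$.

### Three planners suffice

Choose distinct points $a_0,a_1,a_2\in S^n$. Any pair of points avoids at least one of them, so the three sets $(S^n\setminus\{a_i\})^2$ cover $M$. On the $i$-th set, identify $S^n\setminus\{a_i\}$ with $\mathbb R^n$ and use the symmetric planner $s(x,y)(t)=(1-t)x+ty$.

### Two planners do not suffice

Suppose that $M=U_1\cup U_2$, with a symmetric planner $s_i$ on $U_i$. We allow $U_1=U_2$.

**Step 1: extend the midpoint maps.** Take a partition of unity $\rho_1,\rho_2$ with $\operatorname{supp}\rho_i\subseteq U_i$, and make it $\tau$-invariant by averaging. The invariant open sets $V_i=\{\rho_i>1/4\}$ cover $M$. Put $\varphi_i=\min(2\rho_i,1/2)$, and define $f_i\colon M\to S^n$ by
$$
f_i(z)=\begin{cases}s_i(z)(\varphi_i(z)),& z\in U_i,\\ p_1(z),& z\notin\operatorname{supp}\rho_i.\end{cases}
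$$
The two formulas are defined on open sets and agree on the overlap, so $f_i$ is continuous. Replacing $\varphi_i$ by $t\varphi_i$, for $0\le t\le1$, gives a homotopy from $p_1$ to $f_i$. For $z\in V_i$, the point $f_i(z)$ is the midpoint of the path $s_i(z)$, and reversing a path preserves its midpoint. Thus
$$f_i\simeq p_1,\qquad f_i\tau=f_i\ \text{ on }V_i.\tag{1}$$

**Step 2: two maps of different degrees.** Define $F,G\colon M\to M$ by
$$F=(f_1,\,f_2\tau),\qquad G=(f_1,\,f_2).$$
By (1), $F$ is homotopic to $(p_1,p_2)=\mathrm{id}_M$, so it has degree $1$. The map $G$ is homotopic to $(p_1,p_1)$, which factors through $S^n$, so it has degree $0$. Also by (1),
$$F=G\tau\ \text{ on }V_1,\qquad F=G\ \text{ on }V_2.\tag{2}$$

**Step 3: their degrees agree mod 2.** Regard $S^n$ as the boundary of a simplex. Then $M$ is a complex of convex cells, the products of two faces, and $\tau$ permutes these cells linearly. Subdivide barycentrically, at least once, until every simplex lies in $V_1$ or in $V_2$.

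Each vertex is the barycentre of a cell of the preceding stage. Order the vertices of each simplex by the dimensions of these cells. The simplices thereby become singular simplices, and $\tau$ permutes these singular simplices.

The sum $c$ of the $2n$-simplices is a mod 2 fundamental cycle of $M$. Let $c_1$ be the sum of those that lie in $V_1$. Let $c_2$ be the sum of the others, all of which lie in $V_2$. Since $V_1$ is invariant, $\tau_*c_1=c_1$. Hence (2) gives an equality of singular chains mod 2:
$$F_*c=G_*\tau_*c_1+G_*c_2=G_*c_1+G_*c_2=G_*c.$$
So $\deg F\equiv\deg G\pmod 2$, contradicting Step 2. ∎

The same argument shows that $\mathsf{TC}^\Sigma(X)\ge2$ for every closed connected triangulated manifold $X$ of positive dimension.

## 3. Any number of points

Let the symmetric group $\Sigma_m$ permute the coordinates of $X^m$. Its fixed set is the diagonal $\Delta=\{(x,\dots,x)\}$.

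A *planner* on an invariant open set $U\subseteq X^m$ is a continuous, equivariant choice, for $(x_1,\dots,x_m)\in U$, of paths from $x_1,\dots,x_m$ to a common point. In other words, it is an equivariant homotopy
$$h_t\colon U\to X^m,\qquad h_0=\text{inclusion},\quad h_1(U)\subseteq\Delta$$
(compare [9, §2]). The number $\mathsf{TC}^\Sigma_m(X)$ of [2] is the least $k$ such that $k+1$ such sets cover $X^m$. For $m=2$, cutting each path at its midpoint identifies these planners with those of Section 1.

We will use the following observation twice.

> $(*)$ If $W\subseteq X$ is open and its inclusion is homotopic to a constant map, then $W^m$ has a planner: apply the homotopy in every coordinate.

### Proof of Theorem 2

Let $M=(S^n)^m$, with projections $p_1,\dots,p_m$. For distinct points $a_0,\dots,a_m$ of $S^n$, the sets $(S^n\setminus\{a_i\})^m$ cover $M$. So $(*)$ gives $\mathsf{TC}^\Sigma_m(S^n)\le m$.

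For the lower bound, suppose that $M=U_1\cup\dots\cup U_m$, with a planner $h^i$ on $U_i$.

**Odd $n$.** Take an invariant partition of unity with $\operatorname{supp}\rho_i\subseteq U_i$. The invariant open sets $V_i=\{\rho_i>1/(2m)\}$ cover $M$. Put $\varphi_i=\min(2m\rho_i,1)$, and define an equivariant map $\Phi_i\colon M\to M$ by
$$
\Phi_i(z)=\begin{cases}h^i_{\varphi_i(z)}(z),& z\in U_i,\\ z,& z\notin\operatorname{supp}\rho_i.\end{cases}
$$
As in Step 1, $\Phi_i$ is continuous and homotopic to the identity. It sends $V_i$ into $\Delta$. Its coordinates $f_{i,j}=p_j\Phi_i$ therefore satisfy
$$f_{i,j}\simeq p_j,\qquad f_{i,j}\,\tau=f_{i,\tau(j)},\qquad f_{i,1}=\dots=f_{i,m}\ \text{ on }V_i,\tag{3}$$
where $\tau$ is any transposition.

For $1\le j\le m$, put
$$F_j=(f_{1,j},\,f_{2,2},\,\dots,\,f_{m,m})\colon M\to M.$$
Then $F_1\simeq\mathrm{id}$. For $j>1$, the map $F_j$ is homotopic to $(p_j,p_2,\dots,p_m)$, which factors through $(S^n)^{m-1}$, so $\deg F_j=0$. Consequently the map
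$$T=(F_1)_*+\dots+(F_m)_*$$
on integral singular chains induces the identity on $H_{mn}(M;\mathbb Z)\cong\mathbb Z$.

Triangulate $M$ as in Step 3, so that every simplex lies in some $V_i$ and $\Sigma_m$ permutes the ordered simplices. Let $c$ be the integral fundamental cycle, a signed sum of the top simplices. Write $c=c_1+\dots+c_m$ by assigning each simplex to the first $V_i$ that contains it. This assignment is invariant. Since $n$ is odd, every transposition $\tau$ reverses the orientation of $M$. Hence
$$\tau_*c_i=-c_i.\tag{4}$$

On $V_1$ all the maps $F_j$ coincide. So $Tc_1=mb$, where $b=(F_1)_*c_1$.

Now let $i>1$ and $\tau=(1\ i)$. By (3), $f_{k,k}\tau=f_{k,k}$ for $k\notin\{1,i\}$, while $f_{i,i}\tau=f_{i,1}=f_{i,i}$ on $V_i$. Since also $f_{1,j}\tau=f_{1,\tau(j)}$, we have
$$F_j\tau=F_{\tau(j)}\quad\text{on }V_i.$$
Summing over $j$ gives $T\tau_*c_i=Tc_i$. By (4), $2Tc_i=0$. Singular chain groups are torsion-free, so $Tc_i=0$.

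Thus $Tc=mb$. Since $m\,\partial b=T\partial c=0$, the chain $b$ is a cycle. The generator $[c]=[Tc]=m[b]$ of $H_{mn}(M;\mathbb Z)$ is then divisible by $m\ge 2$, a contradiction.

**Even $n$.** Here the classical argument applies [12]. Let $u$ generate $H^n(S^n;\mathbb Z)$ and put $u_j=p_j^*u$. The class
$$w=u_1+\dots+u_{m-1}-(m-1)u_m$$
vanishes on $\Delta$, hence on each $U_i$. It therefore lifts to $H^n(M,U_i)$ for each $i$, and $w^m$ comes from $H^{mn}(M,M)=0$. But $w^m=-(m-1)\,m!\,u_1\cdots u_m\neq0$. ∎

## 4. Grant's general theorems

### The upper bound

Punctured spheres worked above because each point is missed by at most one of them. The next lemma constructs a cover in which each point is missed by at most $q$ sets. Covers of this kind go back to Kolmogorov and Ostrand [11], and Dranishnikov [4] used them for Lusternik–Schnirelmann category.

**Lemma 5.** *Let $X$ be path-connected, and let $t_0,\dots,t_q\colon X\to[0,1]$ be continuous functions with sum $1$. If each inclusion $\{t_j>0\}\hookrightarrow X$ is null-homotopic, then $\mathsf{TC}^\Sigma_m(X)\le mq$.*

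*Proof.* For $\lambda\in\mathbb R$, let $W_\lambda$ be the set of $x$ for which the maximum of the numbers $e^{j\lambda}t_j(x)$, $0\le j\le q$, is attained at only one index $j$. This index splits $W_\lambda$ into disjoint open sets, the $j$-th of which lies in $\{t_j>0\}$. Since $X$ is path-connected, they can all be contracted in $X$ to the same point. By $(*)$, $(W_\lambda)^m$ has a planner.

For fixed $x$, the function
$$\lambda\longmapsto\max\{\,j\lambda+\log t_j(x)\ :\ t_j(x)>0\,\}$$
is convex and piecewise linear, with slopes in $\{0,\dots,q\}$. It therefore has at most $q$ corners, and these are exactly the values of $\lambda$ with $x\notin W_\lambda$. So $m$ points together exclude at most $mq$ values of $\lambda$. Hence the sets $(W_\lambda)^m$, for $\lambda=0,1,\dots,mq$, cover $X^m$. ∎

In particular, $\mathsf{TC}^\Sigma_m(X)\le m\operatorname{cat}(X)$ for every path-connected normal space, where $\operatorname{cat}$ is the normalized Lusternik–Schnirelmann category. To see this, take a partition of unity subordinate to a categorical cover.

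**Proof of Theorem 3.** We use a standard construction for the classical bound $\operatorname{cat}(X)\le d/(s+1)$ (for the bound, see [8]). Put $q=\lfloor d/(s+1)\rfloor$. In the barycentric subdivision of $X$, give the barycentre of a simplex $\sigma$ the colour
$$\lfloor\dim\sigma/(s+1)\rfloor\in\{0,\dots,q\}.$$
Let $t_j(x)$ be the sum of the barycentric coordinates of $x$ at the vertices of colour $j$.

The set $\{t_j>0\}$ deforms along straight lines onto the subcomplex $L_j$ spanned by the vertices of colour $j$. A simplex of the subdivision has at most $s+1$ vertices of any one colour, so $\dim L_j\le s$. Since $X$ is $s$-connected, the inclusion of $L_j$ is null-homotopic. Now apply Lemma 5. ∎

### Monoidal planners

A planner $h$ is *monoidal* if its domain contains $\Delta$ and every $h_t$ fixes $\Delta$ pointwise. The number $\mathsf{TC}^{M,\Sigma}_m(X)$ is defined by allowing only monoidal planners. Clearly $\mathsf{TC}^\Sigma_m(X)\le\mathsf{TC}^{M,\Sigma}_m(X)$.

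**Proof of Theorem 4.** Let $r\colon O\to X$ be a retraction, where $O\supseteq X$ is open in a Euclidean space. For $z=(x_1,\dots,x_m)$, let $\bar z$ be the mean of the $x_j$. Let $N$ be the set of $z\in X^m$ for which all the segments $[x_j,\bar z]$ lie in $O$. This is an invariant open neighbourhood of $\Delta$, and it has the monoidal planner
$$\ell_t(z)=\big(r((1-t)x_j+t\bar z)\big)_{j=1}^m .$$

Suppose that $U_0,\dots,U_k$ cover $X^m$ and have planners. Using an invariant partition of unity, shrink them to an invariant open cover with $\overline{V_i}\subseteq U_i$. It suffices to find a monoidal planner on an invariant open set containing $V_i$. We drop the index $i$ and write $h$ for the planner on $U$.

The set
$$B=\{z\in\overline V:\ h_t(z)\notin N\text{ for some }t\in[0,1]\}$$
is invariant, and it is closed because $[0,1]$ is compact. Equivariant maps preserve fixed points, so $h_t(U\cap\Delta)\subseteq\Delta$. Hence $B$ is disjoint from $\Delta$. By Urysohn's lemma and averaging, there is an invariant continuous function $a\colon X^m\to[0,1]$ that equals $1$ on $B$ and $0$ on an invariant open neighbourhood $W\subseteq N$ of $\Delta$.

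Define an equivariant homotopy on $V\cup W$ by
$$
g_t(z)=\begin{cases}h_{t\,a(z)}(z),&z\in V,\\ z,&z\in W.\end{cases}
$$
It starts at the inclusion and fixes $\Delta$. It also ends in $N$. Indeed, points of $V\cap B$ end in $\Delta$, while points of $V\setminus B$ and of $W$ stay in $N$ throughout. Following $g_t$ by $\ell_t\circ g_1$ gives a monoidal planner on $V\cup W$. ∎

### The cup-length bounds

The remaining theorems of [7] are two cohomological lower bounds, which we have not needed. Their proof is already short, and we recall it only for completeness. Let $Q=X^m/\Sigma_m$, and let $D\subseteq Q$ be the image of $\Delta$. Coefficients are arbitrary.

* If $k$ classes in $\ker(H^*(Q)\to H^*(D))$ have nonzero product, then $\mathsf{TC}^\Sigma_m(X)\ge k$.
* If $k$ classes in $H^*(Q,D)$ have nonzero product, then $\mathsf{TC}^{M,\Sigma}_m(X)\ge k$.

A planner on $U$ descends to a deformation of the open set $U'=U/\Sigma_m$, within $Q$, into $D$. So a class of the first kind vanishes in $H^*(U')$. If the planner is monoidal, the deformation fixes $D$, so a class of the second kind vanishes in $H^*(U',D)$. In both cases the class lifts to $H^*(Q,U')$. If $k$ such sets cover $Q$, then any product of $k$ such classes comes from $H^*(Q,Q)=0$. This proves both bounds.

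## References

1. R. S. Arora, N. Daundkar, *Monoidal and symmetrized parametrized topological complexity*, arXiv:2608.08737 (2026).
2. I. Basabe, J. González, Yu. B. Rudyak, D. Tamaki, *Higher topological complexity and its symmetrization*, Algebr. Geom. Topol. 14 (2014), 2103–2124.
3. D. M. Davis, *The symmetrized topological complexity of the circle*, New York J. Math. 23 (2017), 593–602.
4. A. Dranishnikov, *On the Lusternik–Schnirelmann category of spaces with 2-dimensional fundamental group*, Proc. Amer. Math. Soc. 137 (2009), 1489–1497.
5. M. Farber, M. Grant, *Symmetric motion planning*, Contemp. Math. 438 (2007), 85–104.
6. J. González, *Symmetric bi-skew maps and symmetrized motion planning in projective spaces*, arXiv:1702.05457.
7. M. Grant, *Symmetrized topological complexity*, J. Topol. Anal. 11 (2019), 387–403; arXiv:1703.07142.
8. I. M. James, *On category, in the sense of Lusternik–Schnirelmann*, Topology 17 (1978), 331–348.
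9. R. Karasev, P. Landweber, *Estimating the higher symmetric topological complexity of spheres*, arXiv:1106.1549.
10. M. Nakaoka, *Cohomology theory of a complex with a transformation of prime period and its applications*, J. Inst. Polytech. Osaka City Univ. Ser. A 7 (1956), 51–102.
11. P. A. Ostrand, *Dimension of metric spaces and Hilbert's problem 13*, Bull. Amer. Math. Soc. 71 (1965), 619–622.
12. Yu. B. Rudyak, *On higher analogs of topological complexity*, Topology Appl. 157 (2010), 916–920.
13. E. Torres-Giese, *Bidirectional sequential motion planning*, arXiv:1909.05924. (That paper uses the unreduced convention, so its values exceed ours by one.)
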